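\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\X}{\mathbb X}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\He}{\mathcal H}
\newcommand{\ud}{\mathrm d}
\newcommand{\dx}{\mathrm d_{\X}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\textbf{Sharp two-point estimates and Lipschitz continuity of probability kernels in the Wasserstein distances}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability of a posterior distribution under changes of the data can be expressed as the Lipschitz continuity of a probability kernel. For positive, dominated, weakly differentiable kernels on a convex set, Dolera and Mainini bounded the $\W_2$-Lipschitz constant by the product of a Poincar\'e constant and a Fisher functional.

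We show that their bound is the infinitesimal form of an inequality between two measures, which needs none of these structural assumptions. If $\mu$ and $\nu$ have Poincar\'e constants at most $\kappa$ and Bhattacharyya distance $\B$, then $\W_2(\mu,\nu)\le\kappa(\sqrt{8\B}+\B)$. Both coefficients are optimal. We prove corresponding inequalities for every $\W_p$, $1<p\le\infty$, again with optimal leading coefficients, as well as a two-sided comparison of $\W_2$ with unbalanced transport.

As consequences, we obtain Lipschitz estimates on arbitrary metric sample spaces and, on length spaces, a necessary and sufficient condition for $\W_2$-Lipschitz continuity under a uniform Poincar\'e inequality. Discrete data and moving supports serve as illustrations.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem and main contributions}

Let $(\X,\dx)$ be a metric space, and let $x\mapsto\pi_x=\pi(\cdot|x)$ be a probability kernel from $\X$ to $\rd$. We look for estimates of the form
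\begin{equation}\label{problem}
\W_p(\pi_{x_1},\pi_{x_2})\le L\,\dx(x_1,x_2)\qquad\forall\,x_1,x_2\in\X .
\end{equation}
Here $\W_p$ is the Wasserstein distance of order $p$, defined with values in $[0,\infty]$ for all probability measures (p.m.'s).

The central part of the main theorem of Dolera and Mainini \cite[Theorem 2.2-(iii)]{DM} concerns $p=2$. It assumes that $\X\subseteq\R^m$ is open and convex and that $\pi_x=g(x,\cdot)\pi$, where $g$ is positive and has Sobolev regularity in $x$. It provides a version of the kernel satisfying \eqref{problem} with
\begin{equation}\label{DMbound}
L=\esssup_{x\in\X}\ \C_2[\pi_x]\Big(\int\frac{|\nabla_xg(x,\theta)|^2}{g(x,\theta)}\,\pi(\ud\theta)\Big)^{1/2},
\end{equation}
where $\C_2$ is the Poincar\'e constant, see \eqref{PI}. The proof integrates a velocity field along the segment $[x_1,x_2]$. It therefore needs a differentiable path from $\pi_{x_1}$ to $\pi_{x_2}$, and a Poincar\'e inequality along that path.

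Our main result, Theorem \ref{main}, dispenses with the path. It bounds $\W_p(\pi_{x_1},\pi_{x_2})$ by the Poincar\'e constants of these two measures and a Hellinger-type distance between them. It assumes no domination, positivity or differentiability, and no structure on $\X$. It holds for all $1<p\le\infty$ and does not depend on the dimension. Its leading coefficients are optimal at small and at large distances (Proposition \ref{sharp}). In particular, nothing is lost when the path is removed: summing the inequality along a segment gives back \eqref{DMbound} (Theorem \ref{lip}). For $p=2$ the inequality also covers moving supports, and it leads to a condition for \eqref{problem} that is necessary as well as sufficient.

For finite $p$ we do not determine the exact optimal bound at intermediate distances, and for $p\ne2$ we do not compute the constant in the remainder term. The other parts of \cite[Theorem 2.2]{DM}, which do not involve the Poincar\'e constants of the measures $\pi_x$, are not discussed.

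\subsection{Motivations from Bayesian statistics and earlier work}

When $\pi_x$ is a posterior distribution, \eqref{problem} is a quantitative form of well-posedness. Stability estimates for posteriors in $\W_1$ are given in \cite{Sp,CL}. In \cite{DFM} the method of \cite{DM} is carried over to Hilbert parameter spaces and applied to contraction rates. That method rests on the description of absolutely continuous curves in \cite[Chapter 8]{AGS}, and it does not apply directly to discrete data.

The closest results on pairs of measures are the transport--variance inequalities of Jourdain \cite{J}, Ding \cite{Di}, Ledoux \cite{Le} and Liu \cite{Liu}. The version in \cite{Liu} reads $\W_2^2(\mu,\rho)\le2\,\C_2[\mu]^2\chi^2(\rho|\mu)$. The same paper contains a Hellinger bound involving the diameter of the space, and observes that a Poincar\'e inequality for one measure alone cannot give such a bound in general. Applying the $\chi^2$ inequality twice, with $\rho$ between $\mu$ and $\nu$, gives the right order for close measures. However, it loses a factor of at least $\sqrt2$ with respect to \eqref{DMbound}, and the resulting bound grows exponentially with the Bhattacharyya distance $\B$.

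If both measures satisfy Talagrand's inequality $\W_2^2\le2\kappa^2\KL$, Marton's triangle argument \cite{Ma} gives $\W_2\le\kappa\sqrt{8\B}$. We show that the weaker Poincar\'e inequality yields the same leading constant, at the price of an unavoidable linear term. Dimension-dependent comparisons of distances between log-concave measures can be found in \cite{MM}.

Our proofs use the Hamilton--Jacobi approach of Bobkov, Gentil and Ledoux \cite{BGL} to the Otto--Villani theorem \cite{OV}; see also Kuwada \cite{K}. The new ingredient is a family of convex functions that replaces the exponential in that approach. These functions are adapted to the Poincar\'e inequality and, at the same time, exactly compatible with the Hellinger distances.

\section{Main Results}

\subsection{Two-point estimates in terms of $\W_p$}

Throughout, $1<p\le\infty$, $q\in[1,\infty)$ is the conjugate exponent, and $\mu(f)=\int f\,\ud\mu$. As in \cite{DM}, $\C_q[\mu]\in[0,\infty]$ is the best constant in
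\begin{equation}\label{PI}
\inf_{c\in\R}\|f-c\|_{L^q(\mu)}\le\C_q[\mu]\,\|\nabla f\|_{L^q(\mu)},\qquad f\in C^1_c(\rd).
\end{equation}
If $\mu,\nu$ have densities $a,b$ with respect to $\varsigma=\mu+\nu$, their Bhattacharyya and Hellinger distances are
\[
\B=-\log\int\sqrt{ab}\,\ud\varsigma,\qquad
\He_p=p\,\|a^{1/p}-b^{1/p}\|_{L^p(\varsigma)},\qquad
\He_\infty=\|\log(a/b)\|_{L^\infty(\varsigma)}.
\]
Thus $\He_2^2=8(1-e^{-\B})$. Along a smooth family of measures, the speed in $\He_p$ is the $L^p$ norm of the score.

To allow supports to move, we also define, for $\ell\ge0$,
\begin{equation}\label{Bell}
\B_\ell(\mu,\nu)=\inf_\gamma\Big\{\frac12\KL(\gamma_1|\mu)+\frac12\KL(\gamma_2|\nu)+\frac1{8\ell^2}\int|\theta_1-\theta_2|^2\,\ud\gamma\Big\}.
\end{equation}
Here $\gamma$ ranges over all p.m.'s on $\rd\times\rd$, its marginals are $\gamma_1,\gamma_2$, and $\KL$ is the relative entropy. For $\ell=0$ the last term means that $\gamma$ is carried by the diagonal. Then $\B_0=\B$, the optimal marginal being proportional to $\sqrt{ab}\,\varsigma$. For $\ell>0$, the quantity $2(1-e^{-\B_\ell})$ is, up to a change of scale, the squared Gaussian Hellinger--Kantorovich distance of \cite{LMS}.

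\begin{theorem}\label{main}
Let $\mu,\nu$ be p.m.'s on $\rd$ with $\C_q[\mu],\C_q[\nu]\le\kappa$, where $0<\kappa<\infty$.
\begin{itemize}
\item[\bf(i)] If $p=2$, then for every $\ell\ge0$
\[
\ell\sqrt{8\B_\ell}\ \le\ \W_2(\mu,\nu)\ \le\ \sqrt{\kappa^2+\ell^2}\,\min\Big\{\sqrt{8\B_\ell}+\B_\ell,\ \sqrt{8(e^{\B_\ell}-1)}\Big\},
\]
the left-hand side being $0$ for $\ell=0$. In particular, $\W_2(\mu,\nu)\le\kappa(\sqrt{8\B}+\B)$.
\item[\bf(ii)] If $1<p<\infty$ and $\alpha=\min\{2,p\}$, there is $A_p$, depending only on $p$, such that
\[
\W_p(\mu,\nu)\le\kappa\Big(\He_p+\frac2q\,\B+A_p\,\He_p^{\alpha}\sqrt{1+\B}\Big).
\]
\item[\bf(iii)] If $p=\infty$, then, even without the assumption on $\nu$,
\[
\W_\infty(\mu,\nu)\le2\kappa\log\frac{1+e^{\He_\infty}}2 .
\]
\end{itemize}
\end{theorem}

We shall see that $\B=O(\He_p^\alpha)$ as $\He_p\to0$, and clearly $\He_p\le2p$. Hence the bound in {\bf(ii)} is asymptotic to $\kappa\He_p$ for close measures and to $2\kappa\B/q$ for distant ones. For finite $p$ the assumption on $\nu$ cannot be dropped: take $\nu=(1-\varepsilon)\mu+\varepsilon\delta_\theta$ and let $|\theta|\to\infty$.

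\begin{pro}\label{sharp}
The estimates of Theorem \ref{main} are optimal in the following sense.
\begin{itemize}
\item[\bf(i)] Let $\mu$ be any p.m.\ other than a Dirac mass. For bounded $\zeta\neq0$ with $\mu(\zeta)=0$, put $\nu_\varepsilon=(1+\varepsilon\zeta)\mu$. Then
\[
\sup_\zeta\ \liminf_{\varepsilon\downarrow0}\frac{\W_p(\mu,\nu_\varepsilon)}{\He_p(\mu,\nu_\varepsilon)}=\C_q[\mu].
\]
\item[\bf(ii)] For every $\ell\ge0$, any two translates of $N(0,\kappa^2I)$ satisfy $\W_2^2\ge8(\kappa^2+\ell^2)\B_\ell$.
\item[\bf(iii)] For $p<\infty$, every value of $\B$ is taken by a pair of measures on $\R$ with $\C_q\le\kappa$ and $\W_p\ge\frac2q\kappa\,(\B+\log(1+\B))$.
\item[\bf(iv)] Let $\Omega(b)$ be the supremum of $\W_2$ over all pairs, in any dimension, with $\C_2\le1$ and $\B\le b$. Then
\[
\Omega(b)=\sqrt{8b}\,(1+O(b))\quad(b\to0),\qquad\Omega(b)=b+\log b+O(1)\quad(b\to\infty).
\]
\item[\bf(v)] For every finite value of $\He_\infty$, equality holds in Theorem \ref{main}-{\bf(iii)} for some pair with $\C_1[\mu]\le\kappa$.
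\end{itemize}
\end{pro}

\subsection{Lipschitz estimates for probability kernels}

\begin{theorem}\label{lip}
Let $x\mapsto\pi_x$ be a probability kernel from $(\X,\dx)$ to $\rd$.
\begin{itemize}
\item[\bf(i)] Property \eqref{problem} holds for $p=2$ with
\[
L=\sup_{x_1\ne x_2}\ \max\{\C_2[\pi_{x_1}],\C_2[\pi_{x_2}]\}\ \frac{\sqrt{8\B(\pi_{x_1},\pi_{x_2})}+\B(\pi_{x_1},\pi_{x_2})}{\dx(x_1,x_2)},
\]
provided that all these quantities are finite.
\item[\bf(ii)] Let $\X$ be a length space, let $\sup_x\C_2[\pi_x]\le\kappa<\infty$, and put
\[
L_\ell=\lim_{\varepsilon\downarrow0}\ \sup_{0<\dx(x_1,x_2)<\varepsilon}\frac{\sqrt{8\B_\ell(\pi_{x_1},\pi_{x_2})}}{\dx(x_1,x_2)}.
\]
For every $\ell>0$, the kernel is $\W_2$-Lipschitz if and only if $L_\ell<\infty$, and its best Lipschitz constant $L$ satisfies
\[
\ell L_\ell\le L\le\sqrt{\kappa^2+\ell^2}\,L_\ell .
\]
The upper bound also holds for $\ell=0$.
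\item[\bf(iii)] Let $\X\subseteq\R^m$ be open and convex. Let $\pi_x=g(x,\cdot)\pi$, where $\pi$ is a p.m., $g\ge0$ and $g\in L^1_\pi(\rd;W^{1,1}_{loc}(\X))$. For $1<p\le\infty$, suppose that
\[
K:=\esssup_{x\in\X}\ \C_q[\pi_x]\ \sup_{|e|=1}\Big\|\frac{e\cdot\nabla_xg(x,\cdot)}{g(x,\cdot)}\Big\|_{L^p(\pi_x)}<\infty,
\]
with $0\cdot\infty=0$. Then a version of the kernel satisfies \eqref{problem} with $L=K$.
\end{itemize}
\end{theorem}

Point {\bf(iii)} with $p=2$ contains \cite[Theorem 2.2-(iii)]{DM}. Positivity is not required, and the trace of the Fisher matrix in \eqref{DMbound} is replaced by its largest eigenvalue. For $\pi_x=N(x,I_m)$ this gives the exact value $L=1$ instead of $\sqrt m$. Point {\bf(iii)} could also be proved by the dynamic method. We derive it from Theorem \ref{main} to show that the two-point estimate is the stronger statement.

\section{Applications}

\subsection{Statistical inference with discrete observations}

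Let $\X=\X_1^n$ carry the Hamming distance, and let $\pi_x(\ud\theta)\propto\prod_{i}f(x_i|\theta)\,\pi(\ud\theta)$ with $f>0$.

\begin{coro}
Suppose that $\theta\mapsto\log(f(y'|\theta)/f(y|\theta))$ has oscillation at most $\varepsilon$ for all $y,y'\in\X_1$, and that $\sup_x\C_q[\pi_x]\le\kappa$. Then \eqref{problem} holds with $L=\kappa(\varepsilon/2+\varepsilon^2/32)$ if $p=2$, and with $L=2\kappa\log\frac{1+e^\varepsilon}2$ if $p=\infty$.
\end{coro}

\begin{proof}
It suffices to compare samples $x,x'$ that differ in one entry. Let $\phi$ be the corresponding log-likelihood ratio and $M(t)=\log\pi_x(e^{t\phi})$. Since $M''$ is a variance of $\phi$, we have $M''\le\varepsilon^2/4$. Hence $\B=\frac12M(0)+\frac12M(1)-M(\frac12)\le\varepsilon^2/32$. Also $\He_\infty\le\varepsilon$, and Theorem \ref{main} applies.
\end{proof}

\subsection{Estimates of $\W_2$ on moving domains}

In \cite[Section 4.2]{DM}, moving supports are treated by means of smooth diffeomorphisms, Lipschitz boundaries and a Sobolev extension of the density. The next statement requires no regularity in $\theta$.

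\begin{coro}
Let $\X$ be a length space and $\pi_x=(\Phi_x)_\#\tilde\pi_x$, where the $\Phi_x:\rd\to\rd$ are Borel maps and the $\tilde\pi_x$ are p.m.'s. Suppose that $\sup_x\C_2[\pi_x]\le\kappa$ and that
\[
\sup_\theta|\Phi_{x_1}(\theta)-\Phi_{x_2}(\theta)|\le V\dx(x_1,x_2),\qquad\He_2(\tilde\pi_{x_1},\tilde\pi_{x_2})\le J\,\dx(x_1,x_2).
\]
Then \eqref{problem} holds for $p=2$ with $L=V+\kappa J$.
\end{coro}

\begin{proof}
For close $x_1,x_2$, let $\rho$ be the normalized geometric mean of $\tilde\pi_{x_1}$ and $\tilde\pi_{x_2}$. Take $\gamma=(\Phi_{x_1},\Phi_{x_2})_\#\rho$ in \eqref{Bell}. Relative entropy decreases under push-forward, so $L_\ell^2\le J^2+V^2/\ell^2$. Apply Theorem \ref{lip}-{\bf(ii)} and note that $\inf_{\ell>0}(\kappa^2+\ell^2)(J^2+V^2/\ell^2)=(V+\kappa J)^2$.
\end{proof}

\subsection{Log-concave and infinite-dimensional models}

The recent solution of the Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL,BK}) gives $\C_2[\mu]\le C\|\mathrm{Cov}(\mu)\|_{op}^{1/2}$ for log-concave $\mu$, with $C$ universal. Two log-concave measures with covariances at most $s^2I$ therefore satisfy $\W_2\le Cs(\sqrt{8\B}+\B)$ in every dimension. This fact is not used below.

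Theorem \ref{main} also holds in a separable Hilbert space, the setting of \cite{DFM}, with \eqref{PI} required for $C^1_b$ functions. Indeed, finite-dimensional orthogonal projections do not increase $\C_q$, $\He_p$ or $\B_\ell$, and $\W_p$ is narrowly lower semicontinuous.

\section{Proofs}

\subsection{The dual formulation of the Wasserstein distance}

Let $p<\infty$. By a \emph{subsolution} on $[0,T]$ we mean a function $u\in C^1_b([0,T]\times\rd)$ with $\partial_tu+\frac1q|\nabla u|^q\le0$. Integration along segments gives
\begin{equation}\label{segment}
u_t(\theta_2)-u_s(\theta_1)\le\frac{|\theta_1-\theta_2|^p}{p\,(t-s)^{p-1}}\qquad(s<t).
\end{equation}
Moreover,
\begin{equation}\label{dual}
\frac{\W_p^p(\mu,\nu)}{p\,T^{p-1}}=\sup\big\{\nu(u_T)-\mu(u_0):\ u\text{ is a subsolution on }[0,T]\big\}.
\end{equation}
Indeed, by Kantorovich duality \cite[Chapter 5]{V}, the left-hand side is the supremum of the same expression over Hopf--Lax solutions with bounded Lipschitz initial data. These are bounded and Lipschitz, and they solve the Hamilton--Jacobi equation almost everywhere. Their mollifications in space and time, shifted forward in time, converge uniformly and are subsolutions by Jensen's inequality.

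We need three more standard facts. First, by cut-off and mollification, \eqref{PI} holds for $f\in C^1_b$. It also holds for bounded Lipschitz $f$, with $|\nabla f|(\theta)$ replaced by $\lim_{\varepsilon\downarrow0}\mathrm{Lip}(f;B_\varepsilon(\theta))$. By truncation and Fatou's lemma, $\inf_c\|f-c\|_{L^q(\mu)}\le\C_q[\mu]$ for every $1$-Lipschitz $f$. In particular, the measures in Theorem \ref{main}-{\bf(i)},{\bf(ii)} have finite first moments.

Second, by Kantorovich--Rubinstein duality, such measures admit a coupling $(Z_1,Z_2)$ and a $1$-Lipschitz function $f$ with
\begin{equation}\label{KR}
|Z_1-Z_2|=f(Z_2)-f(Z_1)\ \text{ a.s.},\qquad\W_1(\mu,\nu)=\nu(f)-\mu(f).
\end{equation}
Third, for bounded $f$ and any p.m.\ $\rho$,
\begin{equation}\label{DV}
\rho(f)\le\KL(\rho|\mu)+\log\mu(e^f).
\end{equation}

\subsection{The quadratic case: proof of Theorem \ref{main}-(i)}

In this subsection $p=q=2$. We use the increasing function
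\[
\Lambda(z)=\big(z+\sqrt{1+z^2}\big)^2,\qquad z\in\R .
\]

\begin{lem}\label{key}
If $\C_2[\mu]\le\kappa$ and $u$ is a subsolution on $[0,2\kappa^2]$, then
\[
\mu\big(\Lambda(u_{2\kappa^2}-\mu(u_0))\big)\le1 .
\]
\end{lem}

\begin{proof}
We first claim that, for $z\in C^1_b(\rd)$,
\begin{equation}\label{modified}
\mu(\Lambda(z))=1\quad\Longrightarrow\quad\mu(z\Lambda'(z))\le\kappa^2\mu\big(\Lambda'(z)|\nabla z|^2\big).
\end{equation}
Put $h=z+\sqrt{1+z^2}$, so that $\mu(h^2)=1$. Direct computation gives
\[
z\Lambda'(z)=2h^2-\frac{4h^2}{1+h^2},\qquad\Lambda'(z)|\nabla z|^2=2\sqrt{1+z^2}\,|\nabla h|^2\ge2|\nabla h|^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\mu(h)^2\le\mu(1+h^2)\,\mu\Big(\frac{h^2}{1+h^2}\Big)=2\mu\Big(\frac{h^2}{1+h^2}\Big).
\]
Hence $\mu(z\Lambda'(z))\le2-2\mu(h)^2=2\,\mathrm{Var}_\mu(h)\le2\kappa^2\mu(|\nabla h|^2)$, which proves \eqref{modified}.

For $t>0$, define $m(t)$ by
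\[
\mu(\Lambda(z_t))=1,\qquad z_t=\frac{t}{2\kappa^2}\,(u_t-m(t)).
\]
Then $\inf u_t\le m(t)\le\sup u_t$, and $m$ is $C^1$ by the implicit function theorem. Since $z_t=O(t)$ and $\Lambda(z)=1+2z+O(z^2)$, we have $m(0+)=\mu(u_0)$. The subsolution property gives
\[
t\,\partial_tz_t\le z_t-\kappa^2|\nabla z_t|^2-\frac{t^2}{2\kappa^2}\,m'(t).
\]
Multiply by $\Lambda'(z_t)>0$ and integrate with respect to $\mu$. The left-hand side vanishes, so \eqref{modified} yields $m'\le0$. Thus $m(2\kappa^2)\le\mu(u_0)$, and the monotonicity of $\Lambda$ concludes the proof.
\end{proof}

\begin{lem}\label{algebra}
For every $\delta>0$ there is $\beta>0$ such that $\Lambda_\beta=(\Lambda+\beta)/(1+\beta)$ satisfies
\[
\tfrac12\log\Lambda_\beta(z_1)+\tfrac12\log\Lambda_\beta(z_2)\ge\log(1+\delta)-c
\]
whenever $c\ge0$ and $z_1+z_2\ge\delta-c$.
\end{lem}

\begin{proof}
Since $0<(\log\Lambda_\beta)'\le2$, it is enough to treat $c=0$ and $z_1+z_2=\delta$. With $h_i=\sqrt{\Lambda(z_i)}$ we have $2z_i=h_i-1/h_i$, and so $2\delta=(h_1+h_2)(1-1/(h_1h_2))$. Hence, for some $y>0$,
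\[
h_1h_2=1+y,\qquad h_1+h_2=2\delta(1+1/y).
\]
Choose $\omega\in(0,\pi/2)$ with $\tan^2\omega=\delta$, and let $\beta=\tan^2(\omega/2)$. Then
\[
\frac{1-\beta}{1+\beta}=\cos\omega,\qquad\frac{2\sqrt\beta}{1+\beta}=\sin\omega,\qquad\frac1{1+\beta}\ge\cos\omega .
\]
The identity $(h_1^2+\beta)(h_2^2+\beta)=(h_1h_2-\beta)^2+\beta(h_1+h_2)^2$ shows that $\sqrt{\Lambda_\beta(z_1)\Lambda_\beta(z_2)}$ is the length of the vector
\[
\Big(\cos\omega+\frac y{1+\beta},\ \delta\Big(1+\frac1y\Big)\sin\omega\Big).
\]
Its scalar product with $(\cos\omega,\sin\omega)$ is at least
\[
(1+y)\cos^2\omega+\delta\Big(1+\frac1y\Big)\sin^2\omega=\frac{1+y+\delta^2+\delta^2/y}{1+\delta}\ge1+\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-{\bf(i)}]
The lower bound follows by taking couplings of $\mu$ and $\nu$ in \eqref{Bell}. For the upper bounds, put $\sigma^2=\kappa^2+\ell^2$ and $B=\B_\ell(\mu,\nu)$, which we may assume finite. If $\ell=0$, then $\theta_1=\theta_2$ below, and terms containing $|\theta_1-\theta_2|$ are omitted.

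\smallskip\noindent\emph{Step 1: the exponential bound.}
Let $T=4\sigma^2$, and let $u$ be a subsolution on $[0,T]$ with $\delta:=\nu(u_T)-\mu(u_0)>0$. Set
\[
z_1=u_{2\kappa^2}-\mu(u_0),\qquad z_2=\nu(u_T)-u_{T-2\kappa^2}.
\]
The function $-u_{T-t}$ is a subsolution too. Lemma \ref{key} therefore gives $\mu(\Lambda_\beta(z_1))\le1$ and $\nu(\Lambda_\beta(z_2))\le1$ for every $\beta>0$. The two intermediate times differ by $4\ell^2$, so \eqref{segment} gives
\[
z_1(\theta_1)+z_2(\theta_2)\ge\delta-\frac{|\theta_1-\theta_2|^2}{8\ell^2}.
\]
Take $\beta$ from Lemma \ref{algebra}. For any $\gamma$ in \eqref{Bell}, inequality \eqref{DV} yields
\begin{align*}
\tfrac12\KL(\gamma_1|\mu)+\tfrac12\KL(\gamma_2|\nu)
&\ge\tfrac12\gamma_1(\log\Lambda_\beta(z_1))+\tfrac12\gamma_2(\log\Lambda_\beta(z_2))\\
&\ge\log(1+\delta)-\int\frac{|\theta_1-\theta_2|^2}{8\ell^2}\,\ud\gamma .
\end{align*}
Thus $\delta\le e^B-1$, and \eqref{dual} gives $\W_2^2\le8\sigma^2(e^B-1)$. If $B\le1$, this also proves the other bound, because then
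\[
8(e^B-1)\le8B+6B^2\le(\sqrt{8B}+B)^2 .
\]

\smallskip\noindent\emph{Step 2: distant measures.}
By \eqref{KR} and the Poincar\'e inequalities,
\begin{equation}\label{W2W1}
\W_2^2\le\W_1^2+\mathrm{Var}\big(f(Z_2)-f(Z_1)\big)\le\W_1^2+4\kappa^2 .
\end{equation}
To estimate $\W_1$ we recall the iteration of Aida and Stroock \cite{AS}. Let $f$ now be any bounded $1$-Lipschitz function, and put $M(\lambda)=\mu(e^{\lambda(f-\mu(f))})$. Applying \eqref{PI} to $e^{\lambda f/2}$ gives $(1-\kappa^2\lambda^2/4)M(\lambda)\le M(\lambda/2)^2$. Hence $\log M(2\tau/\kappa)\le N(\tau)$ for $0<\tau<1$, where
\[
N(\tau)=-\sum_{k\ge0}2^k\log(1-4^{-k}\tau^2)=\sum_{j\ge1}\frac{\tau^{2j}}{j(1-2^{1-2j})}.
\]
These two series show that
\begin{equation}\label{Nbounds}
2\tau^2\le N(\tau)\le\tau^2+\frac{\tau^2}{1-\tau^2},\qquad N(\tau)\le\frac43-\log(1-\tau^2),
\end{equation}
and that $N(s\tau)\le s^2N(\tau)$ for $0\le s\le1$. The same estimate applies to $\nu$ and $-f$.

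Take $\lambda=2\tau/\sigma$ and write
\[
\nu(f)-\mu(f)=[f(\theta_1)-\mu(f)]+[\nu(f)-f(\theta_2)]+[f(\theta_2)-f(\theta_1)].
\]
Multiply by $\lambda$ and integrate with respect to $\gamma$. Use \eqref{DV} for the first two terms, and $\lambda|\theta_1-\theta_2|\le|\theta_1-\theta_2|^2/(4\ell^2)+\lambda^2\ell^2$ for the third. Optimizing over $\gamma$ and $f$, we obtain
\[
\lambda\W_1\le2B+\frac{2\kappa^2}{\sigma^2}N(\tau)+\frac{4\tau^2\ell^2}{\sigma^2}\le2B+2N(\tau).
\]
That is,
\begin{equation}\label{W1bound}
\W_1\le\sigma\,\frac{B+N(\tau)}\tau .
\end{equation}
For $B\ge1$, choose $\tau=\sqrt B/(1+\sqrt B)\ge1/2$. Then $B/\tau=B+\sqrt B$, and \eqref{Nbounds} gives
\[
\frac{N(\tau)}\tau\le\sqrt B\Big(1-\tau+\frac1{1+\tau}\Big)\le\frac76\sqrt B .
\]
By \eqref{W2W1}, $\W_2^2\le\sigma^2[(B+\frac{13}6\sqrt B)^2+4]$. This finishes the proof, since
\[
(B+\sqrt{8B})^2-\Big(B+\frac{13}6\sqrt B\Big)^2\ge3B+B^{3/2}\ge4.\qedhere
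\]
\end{proof}

\subsection{General exponents: proof of Theorem \ref{main}-(ii)}

In this subsection $1<p<\infty$. The letter $A$ denotes constants depending only on $p$, and ``small'' means smaller than such a constant. Norms without a specified measure are taken with respect to $\mu$.

The function $r(s)=e^{ps}/\cosh s$ is an increasing bijection from $\R$ onto $(0,\infty)$. Define $\psi:[0,\infty)\to[0,\infty)$ by
\[
\psi(r(s))=|\sinh s|^p\,e^{-s}\,r(s),\qquad\psi(0)=2^{1-p}.
\]
It is continuous at $0$. With $y=\tanh s$ we have $r'=(p-y)r$, and
\[
\frac{\ud}{\ud s}\log\psi(r(s))=\frac{(p-y)(1+y)}y\qquad(s\ne0).
\]
It follows that
\[
\psi'(r(s))=w(s):=\sgn(s)\,|\sinh s|^{p-1}.
\]
So $\psi$ is strictly convex and vanishes only at $1$. Its Legendre transform $\varphi(w)=\sup_{r\ge0}(rw-\psi(r))$ is convex and $C^1$, and it satisfies
\[
\varphi(0)=0,\qquad\varphi'(0)=1,\qquad\varphi'(w(s))=r(s),\qquad w\varphi'(w)-\varphi(w)=\psi(\varphi'(w)).
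\]
We also introduce
\[
G(w)=\sgn(w)\,\psi(\varphi'(w))^{1/q},\qquad\xi(r)=\sgn(r-1)\,\psi(r)^{1/p}.
\]

\begin{lem}\label{calculus}
The function $G$ is $C^1$, and $0<G'\le(\varphi')^{1/q}$. The function $\xi$ is smooth on $(0,\infty)$, and
\begin{equation}\label{xi}
\Big|\xi(r)-\frac{r-1}p\Big|\le A\big(|\xi(r)|^\alpha+|\xi(r)|^p\big).
\end{equation}
\end{lem}

\begin{proof}
In terms of the parameter $s$, we have $G=w\,(e^{-s}r)^{1/q}$. Differentiation with respect to $w$ gives
\[
G'=(e^{-s}r)^{1/q}\,(1+y)(1-y/p),
\]
which is positive and continuous, also at $w=0$. Since $2s=\log(1+y)-\log(1-y)$ and $\log(1+t)\le t$,
\begin{align*}
\log\big[e^{-s/q}(1+y)(1-y/p)\big]
&=\Big(1-\frac1{2q}\Big)\log(1+y)+\frac1{2q}\log(1-y)+\log\Big(1-\frac yp\Big)\\
&\le y\Big(1-\frac1q-\frac1p\Big)=0 .
\end{align*}
Hence $G'\le r^{1/q}$.

Next, $\xi=\sinh s\,(e^{-s}r)^{1/p}$ is smooth, with $\xi(1)=0$ and $\xi'(1)=1/p$. For $|r-1|\le1/2$, \eqref{xi} follows from Taylor's formula. For $|r-1|\ge1/2$, convexity gives $|r-1|\le A\psi(r)$, and thus also $|\xi|\le A|\xi|^p$.
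\end{proof}

\begin{lem}\label{onesided}
Let $\C_q[\mu]\le\kappa$, and let $\rho\ll\mu$ be a p.m.\ such that $\eta:=\mu(\psi(\ud\rho/\ud\mu))$ is small. Then
\[
\W_p(\mu,\rho)\le p\,\kappa\,\eta^{1/p}\big(1+A\eta^{(\alpha-1)/p}\big).
\]
\end{lem}

\begin{proof}
We may assume $\eta>0$.

\smallskip\noindent\emph{Step 1: a gradient estimate.}
Let $v\in C^1_b(\rd)$ satisfy $\mu(\varphi'(v))=1$ and $D:=\mu(\psi(\varphi'(v)))\le\eta$. Write $G$ for $G(v)$ and $\xi$ for $\xi(\varphi'(v))$. Then
\[
\mu(G\xi)=\|G\|_q^q=\|\xi\|_p^p=D .
\]
Integrating \eqref{xi}, we find $|\mu(\xi)|\le\varepsilon D^{1/p}$, where $\varepsilon=A\eta^{(\alpha-1)/p}\le1/2$. Therefore, for every $c\in\R$,
\[
(1-\varepsilon)D\le\mu\big((G-c)(\xi-\mu(\xi))\big)\le(1+\varepsilon)D^{1/p}\,\|G-c\|_q .
\]
By \eqref{PI} and Lemma \ref{calculus},
\begin{equation}\label{slope}
D\le k^q\,\mu\big(\varphi'(v)|\nabla v|^q\big),\qquad k:=\kappa\,\frac{1+\varepsilon}{1-\varepsilon}.
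\end{equation}

\smallskip\noindent\emph{Step 2: evolution along a subsolution.}
Let $u$ be a subsolution on $[0,1]$, and let $\lambda_0=(pk)^p/p^2$. For $0<t\le1$, put
\[
I(t)=\inf_{m\in\R,\ \lambda\ge\lambda_0}\Big\{m+\lambda t^p\eta+\lambda\,\mu\Big(\varphi\Big(\frac{u_t-m}\lambda\Big)\Big)\Big\}.
\]
Young's inequality gives $\rho(u_1)\le I(1)$. Taking $m=0$ and letting first $t\downarrow0$ and then $\lambda\to\infty$, we get $\limsup_{t\downarrow0}I(t)\le\mu(u_0)$.

In the infimum we can restrict $m$ to $[\inf u_t,\sup u_t]$. Since $\varphi(w)\ge w$, we can also restrict $\lambda$ to a bounded set, locally uniformly in $t>0$. Thus the infimum is attained, and $I$ is locally Lipschitz.

Let $t$ be a point of differentiability of $I$, let $(m,\lambda)$ be a minimizer, and put $v=(u_t-m)/\lambda$. Then
\[
I'(t)\le p\lambda t^{p-1}\eta-\frac{\lambda^q}q\,\mu\big(\varphi'(v)|\nabla v|^q\big).
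\]
If $\lambda=\lambda_0$, the right-hand side is at most $\eta(pk)^p/p$. If $\lambda>\lambda_0$, stationarity in $m$ and $\lambda$ gives $\mu(\varphi'(v))=1$ and $\mu(\psi(\varphi'(v)))=t^p\eta$. In this case we use \eqref{slope}. With $X=\lambda t^{p-1}/k$, we find again
\[
I'(t)\le\eta\Big(pkX-\frac{X^q}q\Big)\le\frac{\eta\,(pk)^p}p .
\]
So $\rho(u_1)-\mu(u_0)\le\eta(pk)^p/p$, and \eqref{dual} gives $\W_p(\mu,\rho)\le pk\,\eta^{1/p}$.
\end{proof}

\begin{lem}\label{close}
If $\C_q[\mu],\C_q[\nu]\le\kappa$ and $\He_p$ is small, then
\[
\W_p(\mu,\nu)\le\kappa(\He_p+A\He_p^\alpha),\qquad\B\le A\He_p^\alpha .
\]
\end{lem}

\begin{proof}
Recall that $a,b$ are the densities with respect to $\varsigma=\mu+\nu$, so that $a+b=1$. Put
\[
s=\frac1{2p}\log\frac ba,\qquad\Delta=|a^{1/p}-b^{1/p}|,\qquad\rho_*=\frac{\sqrt{ab}}{\cosh s},
\]
with $\rho_*=0$ where $ab=0$. Where $ab>0$, we have $\rho_*/a=r(s)$ and $\rho_*/b=r(-s)$, and hence
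\begin{equation}\label{identity}
a\,\psi(\rho_*/a)+b\,\psi(\rho_*/b)=2\sqrt{ab}\,|\sinh s|^p=2^{1-p}\Delta^p .
\end{equation}
The two outer expressions also agree where $ab=0$, if a term with zero coefficient is read as zero.

It remains to normalize $\rho_*$. Let $E=\{|s|\le1\}$. Taylor's formula on $E$ and the bound $1/A\le\Delta\le1$ outside $E$ give $0\le\frac12-\rho_*\le A\Delta^2\le A\Delta^\alpha$. By H\"older's inequality,
\[
0\le\varepsilon_0:=1-\varsigma(\rho_*)\le A\He_p^\alpha .
\]
Since $1-e^{-\B}\le\varepsilon_0$, the bound on $\B$ follows. Also $\varsigma(E)\ge1$, because $\He_p$ is small. Consider the p.m.
\[
\rho=\Big(\rho_*+\frac{\varepsilon_0}{\varsigma(E)}\ind_E\Big)\varsigma ,
\]
and put $\eta_1=\mu(\psi(\ud\rho/\ud\mu))$ and $\eta_2=\nu(\psi(\ud\rho/\ud\nu))$.

On $E$ the densities $a,b$ are bounded below. The correction thus changes $\rho_*/a$ and $\rho_*/b$ by at most $A\varepsilon_0$, within a fixed compact subset of $(0,\infty)$, on which $\xi$ is Lipschitz. Minkowski's inequality and \eqref{identity} give
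\[
(\eta_1+\eta_2)^{1/p}\le2^{-1/q}\,\frac{\He_p}p+A\He_p^\alpha .
\]
Now apply Lemma \ref{onesided} to $(\mu,\rho)$ and to $(\nu,\rho)$, and add the two estimates. The inequality $\eta_1^{1/p}+\eta_2^{1/p}\le2^{1/q}(\eta_1+\eta_2)^{1/p}$ concludes the proof.
\end{proof}

\begin{lem}\label{far}
If $\C_q[\mu],\C_q[\nu]\le\kappa$, then $\W_p(\mu,\nu)\le\kappa\big(\frac2q\B+A\sqrt{1+\B}\big)$.
\end{lem}

\begin{proof}
By scaling, assume $\kappa=1$. Let $f$ be $1$-Lipschitz, and choose $c_\mu$ with $\|f-c_\mu\|_q\le1$. We claim that
\begin{equation}\label{mgf}
\log\mu\big(e^{\pm q\tau(f-c_\mu)}\big)\le\frac{4q+2}{1-\tau},\qquad0<\tau<1 .
\end{equation}
It suffices to treat the plus sign, with $c_\mu=0$. Put $\varepsilon=(1-\tau)/4$ and $E=\{f>1/\varepsilon\}$, so that $\mu(E)^{1/q}\le\varepsilon$. For $n\in\mathbb N$, let
\[
v=\exp\big(\tau\min\{(f-1/\varepsilon)_+,\,n\}\big),\qquad\zeta=v^{q-1}\ind_E,\qquad R=\|v\|_q .
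\]
Then $\inf_c\|v-c\|_q\le\tau R$ by \eqref{PI}. Moreover $\|\zeta\|_p\le R^{q-1}$ and $\mu(\zeta)\le\varepsilon R^{q-1}$. As $v=1$ outside $E$,
\[
R^q-1-\varepsilon R^q\le\mu\big(v(\zeta-\mu(\zeta))\big)\le\tau(1+\varepsilon)R^q .
\]
So $R^q\le2/(1-\tau)$, and letting $n\to\infty$ proves \eqref{mgf}. The same holds for $\nu$, with a constant $c_\nu$.

Now take $f$ as in \eqref{KR}. By \eqref{mgf} with $\tau=1/2$, the norms $\|f-c_\mu\|_{L^p(\mu)}$ and $\|f-c_\nu\|_{L^p(\nu)}$ are at most $A$. Hence $\W_p\le|c_\nu-c_\mu|+A$. With the appropriate choice of sign,
\[
e^{-\B+q\tau|c_\nu-c_\mu|/2}=\int e^{\pm q\tau(f-c_\mu)/2}\,e^{\mp q\tau(f-c_\nu)/2}\sqrt{ab}\,\ud\varsigma\le\exp\Big(\frac{4q+2}{1-\tau}\Big),
\]
by the Cauchy--Schwarz inequality and \eqref{mgf}. If $\B<\infty$, the choice $1/\tau=1+(1+\B)^{-1/2}$ gives $|c_\nu-c_\mu|\le\frac2q\B+A\sqrt{1+\B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-{\bf(ii)}]
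If $\He_p$ is small, use Lemma \ref{close}. Otherwise $1\le A\He_p^\alpha$, and Lemma \ref{far} gives the result.
\end{proof}

\subsection{The endpoint case: proof of Theorem \ref{main}-(iii)}

Let $F$ be the distribution function of the density $\frac12e^{-|t|}$, so that $F'=\min\{F,1-F\}$. Let $S$ be a closed set with $0<\mu(S)<1$. Put $S^t=\{\mathrm{dist}(\cdot,S)\le t\}$ and $m(t)=\mu(S^t)$.

We begin with the classical growth estimate under Cheeger's inequality, see \cite{BH}. Apply \eqref{PI} to $\min\{1,(\mathrm{dist}(\cdot,S)-t)_+/h\}$ and let $h\downarrow0$. This gives $\kappa m'\ge\min\{m,1-m\}$ almost everywhere. Since $m$ is nondecreasing, it follows that
\[
F^{-1}(m(t))\ge F^{-1}(\mu(S))+t/\kappa .
\]
Assume that $E=e^{\He_\infty}$ is finite, and write $z=\mu(S)$. Then
\[
\nu(S)\le Y(z):=\min\{Ez,\ 1-(1-z)/E\}.
\]
Differentiation shows that $F^{-1}(Y(z))-F^{-1}(z)$ is nondecreasing for $z\le1/(1+E)$ and nonincreasing afterwards. Its maximum is therefore $2\log\frac{1+E}2$.

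Hence $\nu(S)\le\mu(S^t)$ for $t=2\kappa\log\frac{1+E}2$. This is trivially true also when $\mu(S)\in\{0,1\}$. By Strassen's theorem \cite{St}, its validity for all closed $S$ gives a coupling of $\mu$ and $\nu$ carried by $\{|\theta_1-\theta_2|\le t\}$.\qed

\subsection{Optimality: proof of Proposition \ref{sharp}}

{\bf(i)} We have $\He_p(\mu,\nu_\varepsilon)\sim\varepsilon\|\zeta\|_{L^p(\mu)}$ and $\C_q[\nu_\varepsilon]\to\C_q[\mu]$. So Theorem \ref{main} and Lemma \ref{close} give the inequality ``$\le$''.

The converse is the usual linearization, as in \cite{OV}. For $f\in C^1_c(\rd)$ and an optimal coupling $\gamma_\varepsilon$,
\[
\varepsilon\mu(f\zeta)\le\W_p(\mu,\nu_\varepsilon)\,\Big\|\int_0^1|\nabla f|\big((1-t)\theta_1+t\theta_2\big)\,\ud t\Big\|_{L^q(\gamma_\varepsilon)}.
\]
The last norm tends to $\|\nabla f\|_{L^q(\mu)}$ along any sequence on which $\W_p(\mu,\nu_\varepsilon)/\varepsilon$ is bounded. Since $\sup_\zeta\mu(f\zeta)/\|\zeta\|_{L^p(\mu)}=\inf_c\|f-c\|_{L^q(\mu)}$, the claim follows.

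{\bf(ii)} Let $Z\sim\mu=N(0,\kappa^2I)$, so that $\C_2[\mu]=\kappa$, and let $\nu$ be the law of $Z+v$. In \eqref{Bell}, take the law of $(Z+tv,\,Z+(1-t)v)$ with $t=\kappa^2/(2\kappa^2+2\ell^2)$. This gives $\B_\ell\le|v|^2/(8\kappa^2+8\ell^2)$, while $\W_2=|v|$.

{\bf(iii)} Let $\mu$ have density $\frac q{2\kappa}e^{-q|\theta|/\kappa}$ on $\R$. Integration by parts, as in \cite{BL}, gives
\[
\mu\big(|f-f(0)|^q\big)\le\kappa\,\mu\big(|f-f(0)|^{q-1}|f'|\big).
\]
So $\C_q[\mu]\le\kappa$ by H\"older's inequality; this also holds for $q=1$. If $\nu$ is the translate of $\mu$ by $2\kappa t/q$, with $t\ge0$, then $\W_p=2\kappa t/q$ and $e^{-\B}=(1+t)e^{-t}$. Thus $t=\B+\log(1+t)\ge\B+\log(1+\B)$.

{\bf(iv)} The lower bounds come from {\bf(ii)}, where $\B=|v|^2/(8\kappa^2)$, and from {\bf(iii)}. As $b\to0$, the upper bound is $\sqrt{8(e^b-1)}$. As $b\to\infty$, take $\ell=0$ and $\tau=1-1/b$ in \eqref{W1bound}, and use \eqref{W2W1} and the last estimate in \eqref{Nbounds}.

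{\bf(v)} Take $\mu$ as in {\bf(iii)} with $q=1$. Given $E\ge1$, put $\theta_0=\kappa\log\frac{1+E}2$. Let $\nu=E\mu$ on $(-\infty,-\theta_0)$ and $\nu=\mu/E$ elsewhere. Then $\nu$ is a p.m.\ and $\He_\infty=\log E$. The quantile of order $E/(1+E)$ is $-\theta_0$ for $\nu$ and $\theta_0$ for $\mu$, so $\W_\infty\ge2\theta_0$.\qed

\subsection{Lipschitz estimates: proof of Theorem \ref{lip}}

Point {\bf(i)} and the lower bound in {\bf(ii)} follow directly from Theorem \ref{main}-{\bf(i)}. For the upper bound in {\bf(ii)}, assume $L_\ell<\infty$. Join $x_1$ and $x_2$ by an almost shortest curve, cut it into arcs of length $h$, and sum the two-point estimates. The terms that are linear in $\B_\ell$ contribute $O(h)$ in total, and we let $h\downarrow0$.

In {\bf(iii)}, only the product of the two factors is assumed bounded, so the partition must be chosen more carefully. Note that $\mu\mapsto\C_q[\mu]$ is lower semicontinuous in total variation, and that it vanishes only at Dirac masses.

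\begin{lem}\label{curve}
Let $(\mu_t)_{t\in[0,1]}$ be p.m.'s such that $\He_p(\mu_s,\mu_t)\le\int_s^tj$ for all $s<t$, where $0\le j\in L^1(0,1)$. Then
\[
\W_p(\mu_0,\mu_1)\le\int_0^1\C_q[\mu_t]\,j(t)\,\ud t .
\]
\end{lem}

\begin{proof}
After reparametrizing by $\int_0^tj$, we may assume that $j=1$ on an interval $[0,S]$. We may also assume that $c(s)=\C_q[\mu_s]$ is integrable. By Lemma \ref{close}, or by Theorem \ref{main}-{\bf(iii)} if $p=\infty$,
\[
\W_p(\mu_s,\mu_{s+h})\le(1+o(1))\,h\max\{c(s),c(s+h)\}
\]
as $h\downarrow0$, uniformly in $s$. Sum this over the grid $(\tau+h\mathbb Z)\cap[0,S]$. The average of the resulting bound over $\tau\in(0,h)$ is
\[
(1+o(1))\int_0^{S-h}\max\{c(s),c(s+h)\}\,\ud s .
\]
This tends to $\int_0^Sc$, by the continuity of translations in $L^1$. For each $h$, choose a grid whose sum does not exceed the average. Its extreme points tend to $0$ and $S$, and the lower semicontinuity of $\W_p$ concludes the proof.
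\end{proof}

\begin{proof}[Proof of Theorem \ref{lip}-{\bf(iii)}]
We use the absolute continuity of Sobolev functions on lines, together with Fubini's theorem. For almost every pair $(x_1,x_2)$, and with $x(t)=(1-t)x_1+tx_2$, the function $g(x(t),\theta)$ has a representative $g_t(\theta)\ge0$ with the following properties. It is absolutely continuous in $t$ for $\pi$-a.e.\ $\theta$, and it takes the values $g(x_1,\theta)$ and $g(x_2,\theta)$ at the endpoints. Its derivative $\dot g_t=(x_2-x_1)\cdot\nabla_xg(x(t),\cdot)$ is integrable in $(t,\theta)$. Finally, with $\mu_t=g_t\pi$ and $j(t)=\|\dot g_t/g_t\|_{L^p(\mu_t)}$,
\[
\C_q[\mu_t]\,j(t)\le K':=K|x_1-x_2|\qquad\text{for a.e. }t .
\]
In particular, $t\mapsto\mu_t$ is continuous in total variation. Since $g_t\ge0$, we have $\dot g_t=0$ almost everywhere on $\{g_t=0\}$. Differentiate $p(g_t+\varepsilon)^{1/p}$, or $\log(g_t+\varepsilon)$ if $p=\infty$. Minkowski's inequality and the limit $\varepsilon\downarrow0$ give $\He_p(\mu_s,\mu_t)\le\int_s^tj$.

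Let $Z$ be the closed set of times at which $\mu_t$ is a Dirac mass. On a compact interval disjoint from $Z$, the function $\C_q[\mu_t]$ has a positive lower bound, so $j$ is essentially bounded. Lemma \ref{curve} then gives
\begin{equation}\label{local}
\W_p(\mu_s,\mu_t)\le K'|t-s|
\end{equation}
on that interval. By lower semicontinuity, \eqref{local} holds whenever $(s,t)\cap Z=\emptyset$. By uniform continuity in total variation, $\mu_s=\mu_t$ if $s,t\in Z$ are close enough. Splitting a short interval at its first and last points in $Z$, we obtain \eqref{local} on all short intervals, and hence on $[0,1]$.

We have proved \eqref{problem}, with $L=K$, for almost every pair. We conclude by the extension argument of \cite[Appendix]{DM}. Let $\X_0$ be the full-measure set of those $x$ for which the estimate holds against almost every $x'$. For $x_1,x_2\in\X_0$, apply the triangle inequality through points $x'\to x_1$ that are admissible for both. This shows that the kernel is $K$-Lipschitz on $\X_0$. Since $\X_0$ is dense and $\W_p$ is complete, the kernel extends to $\X$ with the same constant.
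\end{proof}

\end{document}
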